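\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,accents,geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hs}{\mathfrak h}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{String Localized Stress-Energy Tensors\\ for Finite and Infinite Helicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On the Fock space of every massless particle, Bose or Fermi, we construct a symmetric, conserved and covariant stress-energy tensor that is an operator valued tempered distribution and has the Poincar\'e generators as its charges. For finite helicity the tensor is localized in a single space-like string, whose direction need not be smeared. For infinite helicity it is localized in the plane sector between two strings, and the opening angle can be arbitrarily small. This answers the question whether particles of infinite helicity have an energy density with finite vacuum fluctuations. The second string is necessary: a tempered field localized along one sharp string has trivial one-particle matrix elements for all but finitely many helicities.
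\end{abstract}

\section{Introduction}

Energy, momentum and angular momentum of a quantum field are expected to be space integrals of densities. The densities are collected in the stress-energy tensor, which is also the source of gravitation. For massless particles this expectation is in conflict with point localization. The theorem of Weinberg and Witten \cite{ww} excludes a covariant, point localized stress-energy tensor as soon as the helicity exceeds one. For Wigner's representations of infinite helicity \cite{wigner} there is not even a point localized field \cite{yngvason}, nor a one-particle state localized in a bounded region \cite{lmr}.

All massless particles can, however, be localized in space-like cones \cite{bgl}. Mund, Schroer and Yngvason \cite{msy} found free fields localized in semi-infinite strings, and Plaschke and Yngvason \cite{py} extended the construction to every helicity. The intertwiners of \cite{py} are products of two fundamental spinors, one of which contains the string direction $e$. Division by a power of $p\cdot e$ then gives potentials whose ultraviolet behavior is the same for all helicities. Composite fields are not treated there.

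From potentials of this kind Mund, Rehren and Schroer \cite{mrs} built a stress-energy tensor for every integer helicity. It depends on two string directions and is a distribution in both. Rehren \cite{rehren} then obtained an expression for infinite helicity. It has the right charges, but it is an infinite series of Wick products, and the series is not known to converge on the vacuum. The difficulty is that each of the infinitely many helicities has to carry its full energy and contributes to the vacuum fluctuations, so the terms cannot be damped by small coefficients. As far as we know, it has remained open whether these particles have any stress-energy tensor that is an operator valued distribution localized in space-like cones. For the physical background of the question see \cite{schroer}.

In the present paper we show that they do, and we determine how many strings are needed. For every finite helicity, integer or half-integer, one string suffices, and the tensor becomes an operator after smearing in $x$ alone. For infinite helicity the same holds with the plane sector spanned by two strings in place of the string. Such a sector fits into any space-like cone. One string does not suffice for infinite helicity, even if the tensor is not assumed to be quadratic in the free field.

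The construction applies the idea of \cite{py} to form factors instead of fields. We contract the spinors of two particles with the string directions and divide by momenta along the strings. With two strings this gives form factors whose growth transverse to the strings is independent of the helicity. The denominators are then expanded in a series of kernels with bounded localization, and each term is spread far out along the strings. Spreading leaves the charges of a term unchanged and makes its fluctuations small. For the passage to infinite helicity we use the intertwiner of modulus one found by Schuster and Toro \cite{st}, in the string localized form given in \cite{rehren}.

We close with a remark on what is not claimed. The charges are identified as quadratic forms on a dense domain that depends on the string direction. Our tensors are not unique, and we prove neither essential self-adjointness nor energy inequalities for them. We do not decide whether the particular series of \cite{rehren} converges. The negative result concerns sharp strings, and leaves open the case of a tensor that is only a distribution in its single direction.

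\section{String-Localized Fields and Stress-Energy Tensors}

\subsection{Definitions}

The metric has signature $(1,-1,-1,-1)$ and $H^3=\{e:\ e\cdot e=-1\}$. Four-vectors are identified with matrices by
\[
\undertilde{x}=\begin{pmatrix}x^0+x^3&x^1-ix^2\\ x^1+ix^2&x^0-x^3\end{pmatrix},
\]
and $A\in SL(2,\C)$ acts by the Lorentz transformation $\Lambda=\Lambda(A)$, $\undertilde{x}\mapsto A\undertilde{x}A^\dagger$. We write $\hat f(p)=\int f(x)e^{ip\cdot x}dx$.

All massless representations can be realized on functions of a matrix $B\in SL(2,\C)$ with columns $\lambda,\chi$. (For a recent spinor treatment of infinite helicity see \cite{bbfs}.) Define vectors $p$ and $k$ by
\begin{equation}
\undertilde{p}=\lambda\lambda^\dagger,\qquad \undertilde{k}=\lambda\chi^\dagger+\chi\lambda^\dagger ,
\end{equation}
so that $p\cdot p=p\cdot k=0$ and $k\cdot k=-1$. For $\kappa\ge0$ consider the functions with
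\begin{equation}
\psi(\lambda,\chi+c\lambda)=e^{2i\kappa\,{\rm Re}\,c}\,\psi(\lambda,\chi)\quad(c\in\C),\qquad \int|\psi|^2d\lambda<\infty .
\end{equation}
Here $d\lambda=d\mu(p)\,d\theta/2\pi$ is Lebesgue measure on $\C^2$, $\theta$ is the phase of $\lambda$, and $d\mu(p)=d^3p/((2\pi)^32p^0)$. The Poincar\'e group acts by $(U(a,A)\psi)(B)=e^{ip\cdot a}\psi(A^{-1}B)$. The one-particle space is specified by $\kappa$ and a set $\hs$ of helicities:
\begin{itemize}
\item For $\kappa=0$ the functions depend only on $\lambda$. Those with $\psi(e^{i\theta}\lambda)=e^{2ih\theta}\psi(\lambda)$ form the space $\cH_h$ of helicity $h$. We take $\bigoplus_{h\in\hs}\cH_h$, where $\hs=-\hs$ is any nonempty subset of $\Z$ or of $\Z+\frac12$. A single kind of particle has $\hs=\{h,-h\}$.
\item For $\kappa>0$ we take all even functions of $B$ and put $\hs=\Z$, or all odd functions and put $\hs=\Z+\frac12$. These are the irreducible representations of infinite helicity.
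\end{itemize}
The Fock space is symmetric ($\sigma=1$) for integer and antisymmetric ($\sigma=-1$) for half-integer helicities. Its vacuum is $\Omega$ and its Hamiltonian is $H$. By $\cD$ we denote the vectors of finite particle number in the domain of all powers of $H$.

For $e\in H^3$, multiplication by
\begin{equation}\label{u}
u_e(B)=\exp\Big(i\kappa\,\frac{k\cdot e-1}{p\cdot e}\Big)
\end{equation}
maps $\bigoplus_{h\in\hs}\cH_h$ unitarily onto the one-particle space. It commutes with translations. If $U_0$ denotes the representation for $\kappa=0$, then
\begin{equation}\label{ucov}
U(0,A)\,u_e=u_{\Lambda e}\,U_0(0,A).
\end{equation}

A monomial $F$ in $\lambda,\bar\lambda$ has as its helicity half the difference of its degrees in $\lambda$ and $\bar\lambda$. Linear combinations of monomials with helicity in $\hs$ are called admissible. For homogeneous $F$ put $s_F=(-1)^{\lfloor \deg F/2\rfloor}$ and $F^\sharp=s_F\bar F$, and extend $\sharp$ antilinearly. The free fields are
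\begin{equation}\label{field}
\phi_F(f,e)=a^*\big(u_eF\hat f\big)+a\big(u_eF^\sharp\hat{\bar f}\big),\qquad F\text{ admissible}.
\end{equation}
They leave $\cD$ invariant and are strongly continuous in $e$ on $\cD$. They satisfy $\phi_F(x,e)^*=\phi_{F^\sharp}(x,e)$ and $\phi_{p_\mu F}=-i\partial_\mu\phi_F$, and $U(a,A)$ transforms $\phi_F(x,e)$ into $\phi_{F\circ A^{-1}}(\Lambda x+a,\Lambda e)$. For $\kappa=0$ they are the usual point localized field strengths and their derivatives.

From now on $e=(e_1,\dots,e_d)$ may also denote a configuration of $d=1$ or $d=2$ directions in $H^3$. For $d=2$ we fix an angle $0<\gamma<\pi$ and require $e_1\cdot e_2=-\cos\gamma$. The Lorentz group is transitive on these configurations, and as standard position we take
\begin{equation}\label{standard}
e_1=(0,1,0,0),\qquad e_2=(0,\cos\gamma,\sin\gamma,0).
\end{equation}
We write $S(e)=\sum_i\R^+e_i$ for the closed string or sector, $p\cdot e=(p\cdot e_i)_i\in\R^d$, and $se=\sum_is_ie_i$ for $s\in\R^d$.

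A \emph{stress-energy tensor with $d$ strings} is, for each $e$, a hermitian operator valued tempered distribution $T_{\mu\nu}(x,e)$ in $x$. It is defined on a dense, Poincar\'e invariant domain that contains $\Omega$ and is invariant under $T$ and the fields \eqref{field}, and it has the following properties.
\begin{itemize}
\item \emph{Locality}: Let $f,g$ have compact support, with $\supp f+S(e)$ in an open wedge $W$ and $\supp g+S(e')$ in its causal complement $W'$. Then $T(f,e)$ commutes with $T(g,e')$ and, if $e'$ is a single direction, with $\phi_F(g,e')$.
\item \emph{Covariance}: $U(a,A)T_{\mu\nu}(x,e)U(a,A)^{-1}=\Lambda^\alpha{}_\mu\Lambda^\beta{}_\nu T_{\alpha\beta}(\Lambda x+a,\Lambda e)$.
\item \emph{Symmetry and conservation}: $T_{\mu\nu}=T_{\nu\mu}$ and $\partial^\mu T_{\mu\nu}=0$.
\item \emph{Charges}: Let $\xi(x)=a+\omega x$ be a Killing field whose flow is represented by $e^{isQ_\xi}$. For test functions with $\int f_0=1$ and $f_1=1$ near the origin,
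\begin{equation}\label{charge}
\lim_{R\to\infty}\int d^4x\,f_0(x^0)f_1(\vec x/R)\,\xi^\nu(x)\,\langle\Psi,T_{0\nu}(x,e)\Psi'\rangle=\langle\Psi,Q_\xi\Psi'\rangle
\end{equation}
for all $\Psi,\Psi'\in\cD_0(e)$.
\end{itemize}
The space $\cD_0(e)$ is generated from $\Omega$ by the operators $a^*(u_{e_1}\psi)$, where $\psi\in\cH_h$, $h\in\hs$, is smooth with compact support in $\{\lambda:\ p\cdot e_1\ne0\}$. It is dense and translation invariant, and hence a core for the energy-momentum operators. We shall prove:
\begin{enumerate}
\item[(a)] \emph{If $\hs$ is finite, there is a stress-energy tensor with one string.}
\item[(b)] \emph{For every $\kappa$ and $\hs$, and every angle $\gamma$, there is a stress-energy tensor with two strings.}
\item[(c)] \emph{If $\hs$ is infinite, in particular if $\kappa>0$, there is no stress-energy tensor with one string.}
\end{enumerate}

\subsection{Locality of the Free Fields}\label{locality}

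We first show that
\begin{equation}\label{fieldloc}
\phi_F(f,e)\phi_G(g,e')=\sigma\,\phi_G(g,e')\phi_F(f,e)
\end{equation}
if the two families of strings lie in a wedge and in its causal complement. The argument is the continuation in the boost parameter used in \cite{msy,py}. By covariance and continuity in the directions we may assume that $\supp g$ and $e'$ lie in $W=\{x:\ x^3>|x^0|\}$, and that $\supp f$ and $e$ lie in $-W$. For homogeneous $F,G$ the difference of the two sides is $I-\sigma I'$, where
\[
I=s_F\int d\lambda\;\bar u_eu_{e'}FG\,\hat f(-p)\hat g(p),\qquad I'=s_G\int d\lambda\;u_e\bar u_{e'}FG\,\hat f(p)\hat g(-p).
\]
The boost $A_\zeta={\rm diag}(\zeta^{-1/2},\zeta^{1/2})$, $\zeta>0$, maps $p,k$ to vectors $p(\zeta),k(\zeta)$ that are Laurent polynomials in $\zeta$. If $\lambda_1\lambda_2\neq0$ and $x\in W$, then
\[
p(\zeta)\cdot x=b_1\zeta-b_2\zeta^{-1}+b_3,\qquad b_1,b_2>0,\quad b_3\in\R .
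\]
Hence $\hat g(p(\zeta))$ and $\hat f(-p(\zeta))$ are analytic for ${\rm Im}\,\zeta>0$, and they decrease rapidly as $\zeta\to0,\infty$ in the closed half plane.

The function $p(\zeta)\cdot e'$ has two real zeros and a positive derivative at both. At these zeros $k(\zeta)$ and $e'$ are space-like unit vectors orthogonal to the real null vector $p(\zeta)$, so $k(\zeta)\cdot e'\le1$. The rational function $(k(\zeta)\cdot e'-1)/(p(\zeta)\cdot e')$ is therefore a real constant plus two simple real poles with non-positive residues. Its imaginary part is non-negative in the upper half plane, and so $|u_{e'}|\le1$ there. The same holds for $\bar u_e$, which arises from \eqref{u} by the substitution $(k,e)\mapsto(-k,-e)$.

On each boost orbit we can thus shift the integration in $I$ from $\arg\zeta=0$ to $\arg\zeta=\pi$. This replaces $(B,\bar B)$ by $(CB,C\bar B)$ with $C={\rm diag}(-i,i)$. After the further substitution $B\mapsto C^{-1}B\,{\rm diag}(i,-i)$, which preserves $d\lambda$, the total effect is
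\[
(\lambda,\bar\lambda,\chi,\bar\chi)\mapsto(i\lambda,i\bar\lambda,-i\chi,-i\bar\chi).
\]
This sends $p$ to $-p$ and fixes $k$, so it exchanges $u$ and $\bar u$. It multiplies $FG$ by
\begin{equation}\label{sign}
i^{\deg F+\deg G}=\sigma s_Fs_G .
\end{equation}
Thus $I=\sigma I'$, which is \eqref{fieldloc}.

\subsection{Wick Products}\label{wick}

For two spinors $\lambda,\lambda'$ with momenta $p,p'$ we put
\[
P=p+p',\qquad q=p-p',\qquad m=P\cdot e\in\R^d .
\]
Fix a real function $\varrho\in C_c^\infty([1,2]^d)$ with integral one and vanishing first moments, so that
\begin{equation}\label{rho}
\hat\varrho(v)=1+O(|v|^2).
\end{equation}
The building blocks of our tensors are the kernels
\begin{equation}\label{tau}
\tau(\lambda,\lambda')=K(\lambda,\lambda')\,w(m)\,\hat\varrho(L\,q\cdot e).
\end{equation}
Here $L\geq1$, and $w$ is the Fourier transform of a function $\check w\in C_c^\infty([-L,L]^d)$. The polynomial $K$ is homogeneous and is a finite sum of products $F(\lambda)\overline{G(\lambda')}$ of homogeneous admissible polynomials. With $\tau$ we associate the Wick product
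\begin{equation}\label{W}
\cW[\tau](x)=\sum_{F,G}\int dr\,ds\,\varrho(r)\check w(s)\,{:}\phi_F\big(x+(Lr+s)e,e_1\big)\,\phi_G\big(x+(Lr-s)e,e_1\big)^*{:}\ .
\end{equation}
Both fields in \eqref{W} sit in $x+S(e)$. The expression is linear in $K$, its adjoint belongs to the kernel $\overline{\tau(\lambda',\lambda)}$, and $\cW[q_\mu\tau]=-i\partial_\mu\cW[\tau]$.

We describe $\cW[\tau](f)$ by its integral kernels, after conjugation with the second quantization of $u_{e_1}$. By \eqref{sign}, the $a^*a$ part has the kernel $\hat f(q)(\tau+\tau^\times)$, with the crossed kernel
\begin{equation}\label{cross}
\tau^\times(\lambda,\lambda')=(-1)^{\deg K/2}K(\lambda',\lambda)\,w(-m)\,\hat\varrho(L\,q\cdot e).
\end{equation}
The $a^*a^*$ part has the kernel
\begin{equation}\label{pair}
\hat f(P)\sum_{F,G} s_G\,F(\lambda)\overline{G(\lambda')}\;w(q\cdot e)\,\hat\varrho(L\,P\cdot e).
\end{equation}
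The $aa$ part is the adjoint of an expression of the same form.

We say that $K$ has \emph{growth} $(D,N)$ if each of its products satisfies
\[
|F(\lambda)G(\lambda')|\le{\rm const}\,(1+p^0+p'^0)^D\,(1+|p\cdot e|+|p'\cdot e|)^N .
\]
Put $\|w\|_N=\sup_m(1+|m|)^N|w(m)|$. The basic estimate, for $e$ in standard position, $\Psi\in\cD$ and $M\ge0$, is
\begin{equation}\label{estimate}
\big\|(1+H)^M\,\cW[\tau](f)\Psi\big\|\le c_K\,\|w\|_N\,L^{-1/2}\,|f|\,\big\|(1+H)^{M+D}\Psi\big\| .
\end{equation}
The constant $c_K$ is independent of $w,L,M,f$ and $\Psi$. The Schwartz norm $|f|$ depends only on $M$, $D$ and the maximal particle number of $\Psi$, and in particular not on $N$.

To prove it, note that $1+|p\cdot e|+|p'\cdot e|\le 2(1+|P\cdot e|)(1+|q\cdot e|)$ and that $\hat\varrho$ is a Schwartz function. Each of the three kernels is therefore bounded by
\[
c_K\|w\|_N\,|\hat f(\pm v)|\,(1+p^0+p'^0)^D\,(1+L|v\cdot e_1|)^{-2},
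\]
where $v=q$ for the $a^*a$ part and $v=P$ for the other two. The total energy changes by $\pm v^0$. Hence the ratio of $(1+H)^M(1+p^0+p'^0)^D$ to the initial value of $(1+H)^{M+D}$ is bounded by a constant times a power of $1+|v^0|$, which is absorbed by $\hat f$. Next, $d\mu(p')\le d^3p'/|(p'^2,p'^3)|$, and integrating first over $p'^1$ gives
\[
\sup_p\int d\mu(p')\,(1+|\vec p\mp\vec p\,'|)^{-2}\,(1+L|p^1\mp p'^1|)^{-2}\le {\rm const}\cdot L^{-1}.
\]
By the Schur test the weighted $a^*a$ kernel has operator norm $O(L^{-1})$. In the other two kernels $\hat f(\pm P)$ decreases rapidly in both momenta, so their weighted $L^2$ norms are $O(L^{-1/2})$. The usual particle number bounds now give \eqref{estimate}.

Finally, $\cW[\tau]$ is localized in $x+S(e)$. Displace the two arguments in \eqref{W} by $\pm\delta v$ and average over $v\in\R^4$ with a compactly supported test function of integral one. This multiplies the kernels by bounded functions that tend to one as $\delta\to0$. By dominated convergence the resulting operators converge to $\cW[\tau](f)$ strongly on $\cD$, together with their adjoints. Up to a constant they are products of two fields \eqref{field}, smeared with a function in $C_c^\infty(\R^8)$. If $\supp f+S(e)\subset W$ and $\delta$ is small, all strings involved lie in $W$. By \eqref{fieldloc}, $\cW[\tau](f)$ commutes on $\cD$ with all fields and all Wick products localized in $W'$.

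\section{Form Factors for Massless Particles}

\subsection{Construction}\label{construction}

Define a complex vector $J$ and a scalar $y$ by
\begin{equation}
\undertilde{J}=2\lambda\lambda'^\dagger,\qquad y=\frac{J\cdot e_1}{m_1}.
\end{equation}
Then $q\cdot P=q\cdot J=0$. For $\lambda=\lambda'$ we have $J=P$ and $y=1$. The numerator of $y$ is the contraction of the two fundamental intertwiners of \cite{py}, taken at the momenta $p$ and $p'$.

We need one more function,
\begin{equation}\label{z}
z=\frac{Z(\lambda,\lambda')}{\Delta(m)} .
\end{equation}
Here $\Delta$ is a positive definite quadratic form on $\R^d$, and $Z$ is a polynomial, homogeneous of degree two in $\lambda$ and in $\bar\lambda'$, that is invariant under the stabilizer of $e$. We require $Z(\lambda',\lambda)=\overline{Z(\lambda,\lambda')}$, and $z=1$ for $\lambda=\lambda'$. For one string we take $z=y^2$. The choice for two strings is made in Section \ref{two}.

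Write $PJ$ for the tensor $\frac12(P_\mu J_\nu+P_\nu J_\mu)$, and similarly $PP$ and $JJ$. Put $t_0=\frac12PP$ and $t_{1/2}=\frac12PJ$. For $h=j+\epsilon/2$ with an integer $j\geq1$ and $\epsilon\in\{0,1\}$ put
\begin{equation}\label{th}
t_h=z^j\,t_{\epsilon/2}+\frac j2\,y^\epsilon z^{j-1}\big(JJ-z\,PP\big).
\end{equation}
The form factor $t_{-h}$ is obtained by replacing $J,y,z$ by their complex conjugates.

Each $t_h$ is a finite sum of terms $K_{\mu\nu}(\lambda,\lambda')\,w(m)$ with the following properties.
\begin{enumerate}
\item[(F1)] $K_{\mu\nu}$ is a polynomial as in \eqref{tau}, and the helicities of its factors $F,G$ differ from $h$ by at most one. It is symmetric in $\mu,\nu$ and covariant under the stabilizer of $e$. It satisfies $q^\mu K_{\mu\nu}=0$ and $K(\lambda',\lambda)=\overline{K(\lambda,\lambda')}$.
\item[(F2)] $w(m)=m_1^{-a}\Delta(m)^{-b}$ with integers $a,b\ge0$.
\item[(F3)] $(-1)^{\deg K/2}K(\lambda',\lambda)\,w(-m)$ is the corresponding term of $t_{-h}$.
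\end{enumerate}
The first two are read off from \eqref{th}, where the helicities are in fact equal to $h$. For (F3) observe that this operation maps $P,J,y,z$ to $-P,-\bar J,\bar y,\bar z$.

\subsubsection{The lowest helicities}

The kernel $t_0$ differs from the form factor of the canonical tensor of a massless scalar field by terms of second order in $q$. The kernels $t_{\pm1/2}$ are the form factors of the symmetric tensor of the Weyl field. In $t_1=\frac12JJ$ the string drops out, and one recognizes the Maxwell tensor. For the graviton with one string we get
\[
t_2=y^2JJ-\tfrac12y^4PP .
\]
This does depend on $e$, as it must by \cite{ww}.

\subsection{Charges}\label{formcharges}

Let $t$ be a kernel that is smooth near $p=p'$. Its charges are the operators with the kernels
\begin{equation}\label{kernelcharge}
\int_{x^0=0}d^3x\;\xi^\nu(x)\,t_{0\nu}(\lambda,\lambda')\,e^{iq\cdot x}.
\end{equation}
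Since $\xi$ is affine, the integral produces $\delta(\vec q\,)$ and its first derivatives. The charges are therefore differential operators, and terms of order $q^2$ in $t$ do not contribute.

We claim that on the set $p\cdot e_1\neq0$ the charges of $t_h$ are the Poincar\'e generators of $\cH_h$. Choose locally a smooth section $p\mapsto\lambda(p)$, which identifies the elements of $\cH_h$ with functions of $p$. A Lorentz transformation then acts as in the scalar case, times a phase $e^{2ih\theta(A,p)}$. Thus the generators are affine functions of $h$. On the section we have $J=P+J'$, $z=1+z'$ and $y=1+O(q)$, with $J'$ and $z'$ of order $q$. For $h\geq0$, Eq.\ \eqref{th} gives
\[
t_h=\tfrac12PP+\tfrac\epsilon2PJ'+\tfrac j2z'PP+\tfrac j2\big(2PJ'-z'PP\big)+O(q^2)=\tfrac12PP+h\,PJ'+O(q^2).
\]
So the charges are affine functions of $h$ as well. They agree with the generators for $h=0$ and $h=\frac12$, since the scalar and Weyl tensors generate the Poincar\'e group. Hence they agree for all $h\geq0$. Negative helicities are treated in the same way, starting from $h=0$ and $h=-\frac12$.

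\section{From Form Factors to Field Operators}\label{operators}

In this section we start from form factors $t_h$, $h\in\hs$, with the properties (F1)--(F3), and we make two assumptions:
\begin{enumerate}
\item[(F4)] The polynomials in $t_h$ have growth $(D,N_h)$, with $D$ independent of $h$.
\item[(F5)] On the set $p\cdot e_1\ne0$ the charges of $\sum_ht_h$ are the operators $u_{e_1}^{-1}Q_\xi\,u_{e_1}$.
\end{enumerate}
In (F5) only finitely many terms act on a vector of given helicity. We show that such a family gives rise to a stress-energy tensor.

\subsection{Removing the Denominators}

Every function $w$ as in (F2) can be written on $\{m_1\ne0\}$ as a series $w=\sum_{n\geq0}w_n$ such that:
\begin{enumerate}
\item[(i)] $w_n$ is real, has the same parity as $w$, and $\check w_n\in C_c^\infty([-4^n,4^n]^d)$.
\item[(ii)] Every Schwartz norm of $w_n$ is $O(2^{cn})$, with $c$ depending on the norm and on $w$.
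\item[(iii)] On compact subsets of $\{m_1\neq0\}$, every derivative of $w_n$ is $O(2^{-ln})$ for all $l$.
\end{enumerate}
To see this, take real, even test functions $\vartheta$ on $(-1,1)^d$ and $\vartheta_1$ on $(-1,1)$ that equal one near the origin, and put
\[
w^{(n)}(m)=w(m)\,\vartheta(2^{-n}m)\big(1-\vartheta_1(2^nm_1)\big).
\]
The derivatives of order $l$ of this function are $O(2^{n(a+2b+l)})$, and its support lies in a cube of side $2^{n+1}$. Its inverse Fourier transform $v_n$ therefore satisfies
\[
|\partial^\beta v_n(s)|\le c_{\beta,l}\,2^{n(a+2b+d+|\beta|)}\,(1+2^{-n}|s|)^{-l}
\]
for all $\beta$ and $l$. Let $V_n$ be the Fourier transform of $\vartheta(4^{-n}s)v_n(s)$. The cutoff changes $v_n$ only where $2^{-n}|s|\geq{\rm const}\cdot2^n$. Hence every Schwartz norm of $V_n-w^{(n)}$ is $O(2^{-ln})$ for all $l$. On a compact subset of $\{m_1\ne0\}$ we have $w^{(n)}=w$ for large $n$. The functions $w_0=V_0$ and $w_n=V_n-V_{n-1}$ thus have the stated properties.

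\subsection{Summation}

Let $e$ be in standard position. By (ii) we can choose lengths
\begin{equation}\label{L}
L_{h,n}=L_h\,2^{c_hn},\qquad L_h=L_{-h}\ge1,\quad c_h=c_{-h}\geq2,
\end{equation}
so large that
\begin{equation}\label{small}
\sum_{K,w}\ \sum_{n\ge0}c_K\,\|w_n\|_{N_h}\,L_{h,n}^{-1/2}\le2^{-|h|}.
\end{equation}
The first sum runs over the finitely many terms $Kw$ of $t_h$. We define
\begin{equation}\label{T}
T_{\mu\nu}(x,e)=\frac12\sum_{h\in\hs}\ \sum_{K,w}\ \sum_{n\geq0}\cW\big[K_{\mu\nu}\,w_n(m)\,\hat\varrho(L_{h,n}\,q\cdot e)\big](x).
\end{equation}
Since $L_{h,n}\ge4^n$, each kernel is of the form \eqref{tau}. By \eqref{estimate}, (F4) and \eqref{small} the series converges absolutely on $\cD$, and
\begin{equation}\label{Tbound}
\|(1+H)^M\,T_{\mu\nu}(f,e)\Psi\|\le{\rm const}\,|f|\,\|(1+H)^{M+D}\Psi\| .
\end{equation}
Thus $T$ is an operator valued tempered distribution that leaves $\cD$ invariant. In particular its vacuum fluctuations are finite.

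By (F1) and Section \ref{wick}, every term of \eqref{T} is hermitian, symmetric, conserved and localized in $x+S(e)$. It is also covariant under translations and, by \eqref{ucov}, under the stabilizer of $e$. These properties pass to the sum. Covariance under the stabilizer allows us to define $T$ for all other configurations by the covariance formula. Locality then holds for any two configurations, since the transform of a Wick product \eqref{W} is again of this form. By \eqref{Tbound}, $T(f,e)\Psi$ is continuous in $e$, so it may also be smeared in the directions.

\subsection{Charges of the Sum}

It remains to verify \eqref{charge}. The argument does not depend on the position of $e$. By (F3), (i) and \eqref{L}, crossing permutes the terms of \eqref{T}. The $a^*a$ kernel of $T(0,e)$ is therefore $\sum_h\tau_h$, with
\begin{equation}\label{tauh}
\tau_h=\sum_{K,w}\ \sum_{n\geq0}K\,w_n(m)\,\hat\varrho(L_{h,n}\,q\cdot e).
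\end{equation}
Only finitely many $h$ contribute to a matrix element between vectors of $\cD_0(e)$.

The series \eqref{tauh} converges in $C^\infty$ on the set $p\cdot e_1\neq0$. Indeed, at such a point $m_1\neq0$ or $q\cdot e_1\ne0$. In the first case the factors $w_n$ decrease faster than any power of $L_{h,n}$, by (iii) and \eqref{L}. In the second case the factors $\hat\varrho$ do, while the derivatives of $w_n$ grow at most like such a power. The same reasoning, with $P$ and $q$ exchanged, applies to the kernels \eqref{pair}.

The matrix elements of $T(x,e)$ between vectors of $\cD_0(e)$ are consequently Fourier integrals of smooth functions with compact support. They decrease rapidly in $\vec x$, locally uniformly in $x^0$. The limit \eqref{charge} exists and is the space integral at any fixed time, because $\xi^\nu T_{\mu\nu}$ is a conserved current.

This holds separately for the three parts of $T$. The charge of the $a^*a^*$ part is a constant function of $x^0$. It contains only the frequencies $p^0+p'^0$, which are bounded away from zero on the support of the wave functions, so it vanishes. The same is true of the $aa$ part. For the $a^*a$ part, \eqref{rho} and (iii) give, near $p=p'$,
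\[
|\tau_h-t_h|\le{\rm const}\,|q|^2\sum_{K,w}\sum_nL_{h,n}^2\,|w_n(m)|=O(q^2).
\]
Hence $\tau_h$ and $t_h$ have the same charges, and \eqref{charge} follows from (F5).

Summing up, every family of form factors satisfying (F1)--(F5) yields a stress-energy tensor on the domain $\cD$. For finite $\hs$ we have $\kappa=0$, and we use \eqref{th} with $d=1$ and $z=y^2$. Condition (F4) is then trivial, and (F5) was shown in Section \ref{formcharges}. This proves (a).

\section{The Case of Infinite Helicity}

\subsection{Form Factors with Two Strings}\label{two}

For infinite $\hs$ the choice $z=y^2$ violates (F4), because $J\cdot e_1$ is not bounded in terms of $p\cdot e_1$ and $p'\cdot e_1$. A second string removes this defect. For $e$ in the standard position \eqref{standard} we put
\begin{equation}
Z(\lambda,\lambda')=\lambda_1\lambda_2\,\overline{\lambda_1'\lambda_2'},\qquad \Delta(m)=\tfrac14\big((P^1)^2+(P^2)^2\big).
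\end{equation}
Since $e_1$ and $e_2$ span the $(1,2)$-plane, $\Delta$ is a positive definite form in $m$. The stabilizer of $e$ consists of the matrices $\pm{\rm diag}(e^s,e^{-s})$, and these leave $\lambda_1\lambda_2$ invariant. Moreover,
\[
|\lambda_1\lambda_2|^2=(p^1)^2+(p^2)^2\le{\rm const}\,|p\cdot e|^2 .
\]
Thus $z=1$ for $\lambda=\lambda'$, and all requirements on \eqref{z} are met. Each polynomial in \eqref{th} is a power of $Z$ times a polynomial of degree at most six in the spinors. The powers of $Z$ affect only $N_h$, so (F4) holds. For $\kappa=0$ this proves (b).

\subsection{The Lorentz Generators for $\kappa>0$}

For $\kappa>0$ the form factors \eqref{th} still give the right momenta, since $u_{e_1}$ commutes with translations. The Lorentz generators need a correction. Differentiating \eqref{ucov} along the flow of $\xi(x)=\omega x$ gives
\begin{equation}\label{X}
u_{e_1}^{-1}Q_\xi\,u_{e_1}=Q_{\xi,0}+X_{\nu\rho}\,\omega^{\nu\rho},\qquad X_{\nu\rho}=\frac{\kappa}{2}\,\frac{b_\nu e_{1\rho}-b_\rho e_{1\nu}}{(p\cdot e_1)^2},
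\end{equation}
where $Q_{\xi,0}$ is the generator of $U_0$ and
\[
b=(p\cdot e_1)\,k-(k\cdot e_1)\,p+p .
\]
Because $\det B=1$, the bivector $k\wedge p$ is a real linear combination of $\lambda\otimes\lambda$ and $\bar\lambda\otimes\bar\lambda$. Hence $b=b(\lambda)$ is a real, homogeneous polynomial of degree two, with components of helicity $0$ and $\pm1$.

We add to $t_h$ a term of Belinfante type,
\begin{equation}\label{corr}
t'_{h,\mu\nu}=-i\,\big(P_\mu\Xi_{\nu\rho}+P_\nu\Xi_{\mu\rho}\big)q^\rho\;m_1^{-2}\,\pi_h,\qquad \Xi=\kappa\,\big(b(\lambda)+b(\lambda')\big)\wedge e_1 ,
\end{equation}
where $(b\wedge e)_{\nu\rho}=b_\nu e_\rho-b_\rho e_\nu$. The last factor is $\pi_h=y^\epsilon z^j$ for $h=j+\epsilon/2\geq0$, and $\pi_{-h}=\bar\pi_h$.

The new term is conserved, since $q\cdot P=0$ and $\Xi$ is antisymmetric. The other parts of (F1), and (F2), are evident. The operation in (F3) maps $P,\Xi,q,\pi_h$ to $-P,-\Xi,q,\pi_{-h}$, so (F3) holds. Condition (F4) holds with $D=4$.

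It remains to compute the charges of \eqref{corr}. The momenta vanish because of the factor $q^\rho$. For $p=p'$ the function $\pi_h$ is the kernel, with respect to the phase $\theta$, of the projection onto helicity $h$. Hence $\sum_h\Xi\,m_1^{-2}\pi_h$ acts there as multiplication by $X$. To first order $q$ is tangent to the light cone, so for $l=1,2,3$
\[
\int d^3x\;x^l\,q^\rho\,e^{iq\cdot x}=i(2\pi)^3\delta(\vec q\,)\,\big(\eta^{\rho l}-\eta^{\rho0}p^l/p^0\big),
\]
with $\eta$ the Minkowski metric. Inserting this in \eqref{kernelcharge}, we find for $\sum_ht'_h$ the charge
\[
\frac1{p^0}\big(p_0X_{\nu\rho}+p_\nu X_{0\rho}\big)\Big(\omega^{\nu\rho}-\eta^{\rho0}\,\frac{(\omega p)^\nu}{p^0}\Big)=X_{\nu\rho}\,\omega^{\nu\rho}.
\]
The other terms cancel by the antisymmetry of $X$ and $\omega$. In view of \eqref{X} and Section \ref{formcharges}, the form factors $t_h+t_h'$ satisfy (F5). Section \ref{operators} now completes the proof of (b).

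\subsection{One String Is Not Enough}

We prove a statement that is stronger than (c). Fix $e\in H^3$. Let $T(x)$ be a hermitian, tempered, translation covariant field, on a translation invariant domain that contains $\Omega$ and is invariant under $T$ and the fields $\phi_F(\cdot,e)$. Suppose that $T(x)$ commutes with all $\phi_F(x',e)$ whenever the lines $x+\R e$ and $x'+\R e$ are space-like separated. \emph{Then there is an $N>0$ such that for $|h|\ge N$
\begin{equation}\label{blind}
\langle\psi,T(f)\psi'\rangle=\langle\psi,\psi'\rangle\,\langle\Omega,T(f)\Omega\rangle
\end{equation}
for all $\psi\in u_e\cH_h$ and all one-particle vectors $\psi'$ in the domain.}

Two such lines lie in a wedge and its causal complement. The hypothesis thus holds for every component of a stress-energy tensor with one string. If $\hs$ is infinite, \eqref{blind} assigns the energy of the vacuum to nonzero one-particle vectors in $\cD_0(e)$. This contradicts \eqref{charge}, and (c) follows.

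The proof of \eqref{blind} follows the pattern of the determination of the Borchers class of a free field \cite{epstein}, applied to the directions transverse to the line. We may take $e=(0,0,0,1)$ and $\langle\Omega,T\Omega\rangle=0$. After conjugation with the second quantization of $u_e$ we may also take $\kappa=0$.

By translation covariance the two-particle component of $T(f)\Omega$ has the form $\hat f(p+p')\Psi(\lambda,\lambda')$. The spectral measure of the two-point function of $T$ is tempered, so for some $N>0$
\begin{equation}\label{N}
\int d\lambda\,d\lambda'\;|\Psi(\lambda,\lambda')|^2\,(1+p^0+p'^0)^{-2N}<\infty .
\end{equation}
Let $h\geq N$ belong to $\hs$. The case $h\le-N$ is the same with $\lambda$ and $\bar\lambda$ exchanged. Put $n=2h$ and $F_j=\lambda_1^{n-j}\lambda_2^j$ for $0\le j\le n$. Take a vector $\varphi=\phi_G(g')\Omega$, where $\hat g'$ has compact support, and consider
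\[
C_j(x)=\langle\varphi,[T(0),\phi_{F_j}(x)]\Omega\rangle .
\]
By translation invariance of the three-point functions this is a well defined tempered distribution. It solves the wave equation. The first term of the commutator contains only the waves $e^{ip\cdot x}$ with $p^0\geq0$. The second has the form
\begin{equation}\label{beta}
\int d\lambda\;F_j(\lambda)\,\beta(\lambda)\,e^{-ip\cdot x},\qquad\int d\lambda\;|\beta|^2(1+p^0)^{-2N}<\infty .
\end{equation}
Here $\beta$ is, up to a constant, the component of helicity $-h$ of $\int\bar\varphi(\lambda')\Psi(\lambda,\lambda')d\lambda'$. The bound follows from \eqref{N}, since $\varphi$ has bounded energy.

By locality $C_j$ vanishes for $|(x^1,x^2)|>|x^0|$. Its Cauchy data at $x^0=0$ are therefore tempered distributions supported on the $3$-axis. Their Fourier transforms are polynomials in $p^1,p^2$, with coefficients that are distributions in $p^3$. On the set $p^3\neq0$ the Fourier transform of $C_j$ is thus
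\[
{\rm sgn}(p^0)\,\delta(p\cdot p)\,\Gamma_j(p),
\]
where $\Gamma_j$ is a polynomial in $p^0,p^1,p^2$, of degree at most one in $p^0$, again with distributions in $p^3$ as coefficients. On the half of the light cone that belongs to \eqref{beta}, which we take to be $p^0>0$, we have $\Gamma_j={\rm const}\cdot F_j\beta$. The finitely many monomials of $\Gamma_j$ are linearly independent as functions of $(p^1,p^2)$ on that half. By testing with a dual basis, which can locally be chosen smooth in $p^3$, we see that their coefficients are locally square integrable functions of $p^3\neq0$.

We can therefore fix almost any $p^3\neq0$. Put $p^1+ip^2=re^{i\alpha}$, so that $r^2=(p^0+p^3)(p^0-p^3)$. From $\lambda_2/\lambda_1=re^{i\alpha}/(p^0+p^3)$, from $|\lambda|^2=2p^0$ and from \eqref{beta} we obtain
\begin{equation}\label{Gamma}
r^ne^{in\alpha}\,\Gamma_0=(p^0+p^3)^n\,\Gamma_n,\qquad\int d\alpha\,dp^0\;|\Gamma_0|^2\,(p^0)^{-n-2N}<\infty .
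\end{equation}
Expand
\[
\Gamma_0=\sum_lr^{|l|}e^{il\alpha}b_l(p^0),\qquad\Gamma_n=\sum_lr^{|l|}e^{il\alpha}b'_l(p^0),
\]
with polynomials $b_l,b'_l$. The first relation in \eqref{Gamma} reads
\[
r^{n+|l|}\,b_l=(p^0+p^3)^n\,r^{|l+n|}\,b'_{l+n}.
\]
For $l\geq0$ it shows that $(p^0+p^3)^n$ divides $b_l$. For $-n\le l<0$ it shows that $(p^0+p^3)^{n-|l|}$ divides $b_l$, because $p^0+p^3$ and $p^0-p^3$ are coprime. In all cases, including $l<-n$, a nonzero $b_l$ satisfies
\[
|l|+\deg b_l\geq n .
\]
Its contribution to the integral in \eqref{Gamma} is then at least a multiple of $\int^\infty(p^0)^{n-2N}dp^0$, which diverges since $n\ge2N$. Hence $\Gamma_0=0$, and so $\beta=0$.

It follows that all coefficients of all $\Gamma_j$ vanish for $p^3\neq0$. The polynomials $\Gamma_j$ then vanish on the other half of the light cone as well. Using translation covariance we conclude that
\[
\langle\varphi,T(f)\phi_{F_j}(g)\Omega\rangle=0
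\]
for all $f$, and for all $g$ such that $\hat g$ vanishes near $p^3=0$. The vectors $\varphi$ are total in the one-particle space, so $T(f)\phi_{F_j}(g)\Omega$ has no one-particle component. The vectors $\phi_{F_j}(g)\Omega$ are total in $\cH_h$, and $T$ is hermitian. This gives \eqref{blind}.

\begin{thebibliography}{99}

\bibitem{bbfs} T.~Basile, X.~Bekaert, F.~Figueroa, E.~Skvortsov, \emph{Spinor-helicity formalism for continuous-spin particles}, arXiv:2606.28245.

\bibitem{bgl} R.~Brunetti, D.~Guido, R.~Longo, \emph{Modular localization and Wigner particles}, Rev. Math. Phys. \textbf{14} (2002) 759.

\bibitem{epstein} H.~Epstein, \emph{On the Borchers class of a free field}, Nuovo Cimento \textbf{27} (1963) 886.

\bibitem{lmr} R.~Longo, V.~Morinelli, K.-H.~Rehren, \emph{Where infinite spin particles are localizable}, Commun. Math. Phys. \textbf{345} (2016) 587.

\bibitem{mrs} J.~Mund, K.-H.~Rehren, B.~Schroer, \emph{Helicity decoupling in the massless limit of massive tensor fields}, Nucl. Phys. B \textbf{924} (2017) 699.

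\bibitem{msy} J.~Mund, B.~Schroer, J.~Yngvason, \emph{String-localized quantum fields and modular localization}, Commun. Math. Phys. \textbf{268} (2006) 621.

\bibitem{py} M.~Plaschke, J.~Yngvason, \emph{Massless, string localized quantum fields for any helicity}, J. Math. Phys. \textbf{53} (2012) 042301.

\bibitem{rehren} K.-H.~Rehren, \emph{Pauli-Lubanski limit and stress-energy tensor for infinite-spin fields}, JHEP \textbf{11} (2017) 130.

\bibitem{schroer} B.~Schroer, \emph{Wigner's infinite spin representations and inert matter}, Eur. Phys. J. C \textbf{77} (2017) 362.

\bibitem{st} P.~Schuster, N.~Toro, \emph{On the theory of continuous-spin particles: wavefunctions and soft-factor scattering amplitudes}, JHEP \textbf{09} (2013) 104.

\bibitem{ww} S.~Weinberg, E.~Witten, \emph{Limits on massless particles}, Phys. Lett. B \textbf{96} (1980) 59.

\bibitem{wigner} E.~P.~Wigner, \emph{On unitary representations of the inhomogeneous Lorentz group}, Ann. Math. \textbf{40} (1939) 149.

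\bibitem{yngvason} J.~Yngvason, \emph{Zero-mass infinite spin representations of the Poincar\'e group and quantum field theory}, Commun. Math. Phys. \textbf{18} (1970) 195.

\end{thebibliography}

\end{document}
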